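# An entropy generation identity on metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** U. Bessi proved an entropy generation inequality for solutions of the Fokker-Planck equation on compact $RCD(K,\infty)$ spaces, assuming that their densities are bounded away from zero and infinity. We prove the corresponding identity, which also contains the Fisher information, on every infinitesimally Hilbertian metric measure space with at most Gaussian volume growth. We need no curvature bound, no compactness and no bound on the densities. The kinetic term of the identity dominates the Wasserstein energy of the curve. The two coincide on $RCD(K,\infty)$ spaces and on doubling spaces with a Poincaré inequality, but not in general. As applications, we obtain a chain rule for the entropy and the existence of minimal characteristics for the stochastic value function.

## Introduction

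Let $\beta>0$ and let $\mu_s=\rho_s\,dx$ be a smooth positive solution, on the torus, of
$$\partial_s\mu_s-\frac\beta2\Delta\mu_s+{\rm div}(X_s\mu_s)=0,\qquad s\in[a,b],$$
where $X_s$ is a gradient. The same curve solves the continuity equation with velocity $X_s-\frac\beta2\nabla\log\rho_s$. Expanding a square, we find
$$\int_a^b\!\!\int|X_s|^2d\mu_s\,ds=\int_a^b|\dot\mu_s|^2ds+\frac{\beta^2}4\int_a^bI(\mu_s)\,ds+\beta\,{\rm Ent}_m(\mu_b)-\beta\,{\rm Ent}_m(\mu_a).\tag1$$
Here $|\dot\mu_s|$ is the Wasserstein speed, $I$ is the Fisher information and ${\rm Ent}_m$ is the entropy with respect to the volume $m$.

For non-smooth curves the difficulty is to show that the terms on the right of (1) are finite whenever the left hand side is. In $\mathbf R^d$ this goes back to Föllmer's work on time reversal [18] and to Feng and Nguyen [17]; see also [13], [15]. Bessi [8] considered a compact $RCD(K,\infty)$ space $(S,d,m)$ with $m(S)=1$. For curves with $\frac1C\le\rho_s\le C$ he proved that
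$$\Big\|\dot\mu-\frac\beta2\Delta\mu\Big\|^2_{\mathcal V'(\mu)}\ge\int_a^b|\dot\mu_s|^2ds+\beta\,{\rm Ent}_m(\mu_b)-\beta\,{\rm Ent}_m(\mu_a),\tag2$$
where the left hand side is the squared norm of the drift. In [8], equality in (1) is obtained only for regular curves.

Two other lines of work are close to ours. Gigli and Tamanini [22] proved the analogue of (1) for the minimal values in the Schrödinger problem, on $RCD^*(K,N)$ spaces and for bounded densities. Casteras, Flaim and Monsaingeon [9], following Lierl and Sturm [26], proved the chain rule for the entropy on smooth compact manifolds with non-convex boundary; for Carnot groups see [6]. The arguments of [8], [9] and [22] rely on gradient estimates for the heat flow.

We shall see that (1) does not depend on such estimates. Let $\Gamma$ and $\Delta$ be the carré du champ and the Laplacian of Cheeger's energy, and set
$$\ell_\mu(\phi)=\int_S\phi_b\,d\mu_b-\int_S\phi_a\,d\mu_a-\int_a^b\!\!\int_S\partial_s\phi_s\,d\mu_s\,ds,\qquad\|\phi\|_\mu^2=\int_a^b\!\!\int_S\Gamma(\phi_s)\,d\mu_s\,ds .$$
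As in [1] and [20], we define the kinetic energy by duality:
$$\mathcal K(\mu)=\sup_\phi\big\{2\ell_\mu(\phi)-\|\phi\|^2_\mu\big\}.\tag3$$
Without a curvature bound, there may be too few functions whose gradient and Laplacian are both bounded. We therefore write the squared norm of the drift in the exponential form used in large deviations ([11], [12], [16]):
$$\mathcal A_\beta(\mu)=2\beta\sup_{u>0}J_\beta(u),\qquad J_\beta(u)=\ell_\mu(\log u)-\frac\beta2\int_a^b\!\!\int_S\frac{\Delta u_s}{u_s}\,d\mu_s\,ds.\tag4$$
On $RCD(K,\infty)$ spaces, the action $\mathcal A_\beta(\mu)$ is exactly the left hand side of (2) (lemma 2.1).

Our standing hypotheses are that $(S,d)$ is complete and separable, that Cheeger's energy is quadratic, and that for some $c\ge0$ and $x_0\in S$
$$0<\int_Se^{-c\,d^2(x,x_0)}dm(x)<+\infty.\tag5$$
A curve $\mu\in C([a,b],\mathcal P_2(S))$ is *admissible* if $\mu_s=\rho_sm$ for $s=a$, for $s=b$ and for a.e. $s$. The remaining definitions are in sections 1 and 2.

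**Theorem 1.** *Let $\beta>0$ and let $\mu$ be admissible, with ${\rm Ent}_m(\mu_a)<+\infty$. Then the identity*
$$\mathcal A_\beta(\mu)=\mathcal K(\mu)+\frac{\beta^2}4\int_a^bI(\mu_s)\,ds+\beta\,{\rm Ent}_m(\mu_b)-\beta\,{\rm Ent}_m(\mu_a)\tag6$$
*holds in $[0,+\infty]$. If $\mathcal A_\beta(\mu)<+\infty$, then $s\mapsto{\rm Ent}_m(\mu_s)$ is absolutely continuous, $\mu\in AC^2([a,b],\mathcal P_2(S))$ and*
$$\int_a^b|\dot\mu_s|^2ds\le\mathcal K(\mu).\tag7$$

Thus (2) holds on all these spaces, for all curves of finite action and finite initial entropy, and with the Fisher information added on the right. The next theorem restores the Wasserstein speed in the identity. We set $\int|\dot\mu_s|^2ds=+\infty$ if $\mu\notin AC^2$.

**Theorem 2.** *In the situation of theorem 1, assume one of the following.*

*a) $(S,d,m)$ is a $RCD(K,\infty)$ space.*

*b) $(S,d,m)$ has the Hajłasz property (1.5); for instance, it is doubling and supports a weak $(1,2)$-Poincaré inequality.*

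*c) $\int_a^b\rho_s\,ds\in L^\infty(S,m)$.*

*Then, in $[0,+\infty]$,*
$$\mathcal A_\beta(\mu)=\int_a^b|\dot\mu_s|^2ds+\frac{\beta^2}4\int_a^bI(\mu_s)\,ds+\beta\,{\rm Ent}_m(\mu_b)-\beta\,{\rm Ent}_m(\mu_a).\tag8$$

Some hypothesis is necessary: in section 6 we show that (8) fails on a weighted interval. Case b) includes Carnot groups and closures of bounded Lipschitz domains. Hence the following corollary extends the upper gradient theorem of [9] to these spaces.

**Corollary 1.** *Assume a) or b). If $\mu:[a,b]\to\mathcal P_2(S)$ is absolutely continuous and ${\rm Ent}_m(\mu_a)<+\infty$, then*
$$|{\rm Ent}_m(\mu_b)-{\rm Ent}_m(\mu_a)|\le\int_a^b\sqrt{I(\mu_s)}\,|\dot\mu_s|\,ds .$$

In [8], minimal characteristics are found on compact $RCD(K,\infty)$ spaces whose heat kernel is bounded from above and below. Our standing hypotheses are enough.

**Corollary 2.** *1) Let $\mu^n$ be admissible curves for which $\mathcal A_\beta(\mu^n)$, ${\rm Ent}_m(\mu^n_a)$ and $W_2(\mu^n_a,\delta_{x_0})$ are bounded from above. Then a subsequence converges narrowly, uniformly in time, to an admissible curve $\mu$. Along it, $\rho^n_s\to\rho_s$ weakly in $L^1$ for all $s$, and $\mathcal A_\beta(\mu)\le\liminf\mathcal A_\beta(\mu^n)$.*

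*2) Let $F:[a,b]\times S\to\mathbf R$ be bounded and Borel. Let $U:\mathcal P(S)\to\mathbf R$ be narrowly lower semicontinuous and bounded from below. If $\nu\in\mathcal P_2(S)$ has finite entropy, then*
$$\inf\Big\{\frac12\mathcal A_\beta(\mu)+\int_a^b\!\!\int_SF(s,x)\,d\mu_s(x)\,ds+U(\mu_b)\ :\ \mu\text{ admissible},\ \mu_a=\nu\Big\}$$
*is finite and attained.*

In the proof of theorem 1 we never regularise the curve. We first test (4) with Feynman-Kac solutions, which bounds the Fisher information and the entropy. This device is familiar from hydrodynamic limits [25]; the Feynman-Kac formula also appears in [7], and a probabilistic study of (4) for general Markov processes is in [10]. Next, we show that $\mathcal A_\beta(\mu)$ is a quadratic polynomial in $\beta$. This rests on a weighted approximation lemma, of a kind known from Girsanov transforms of Dirichlet forms [14]. Finally, we let $\beta\to+\infty$ in the Feynman-Kac bound, for the curve and for its time reversal, and this identifies the coefficients of the polynomial.

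Sections 1 and 2 contain the definitions. The approximation lemma is in section 3 and the Feynman-Kac bound in section 4. Theorem 1 is proved in section 5, theorem 2 and corollary 1 in section 6, and corollary 2 in section 7.

## §1. Preliminaries and notation

**Cheeger's energy.** We write $L^p=L^p(S,m)$ and denote by $|Df|(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$ the slope of $f$. The functional $\mathcal E$ is the lower semicontinuous envelope in $L^2$ of $\int|Df|^2dm$, defined on Lipschitz functions. We assume that $\mathcal E$ is quadratic.

Then ([3], [4], [21]) $\mathcal E$ is a strongly local Dirichlet form, and $\mathcal E(f,g)=\int\Gamma(f,g)\,dm$. The carré du champ $\Gamma$ is bilinear and obeys the Cauchy-Schwarz inequality and the chain and Leibniz rules. We write $\Gamma(f)=\Gamma(f,f)$. If $f$ is Lipschitz with bounded support, then $\Gamma(f)\le|Df|^2$. Every $f\in\mathcal D(\mathcal E)$ admits Lipschitz functions $f_n$ such that
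$$f_n\to f\quad\text{and}\quad|Df_n|\to\Gamma(f)^{1/2}\quad\text{in }L^2.\tag{1.1}$$

**The semigroup and the resolvents.** Let $\Delta$ be the generator of $\mathcal E$, and set $P_r=e^{r\Delta}$ and $R_n=(1-\frac1n\Delta)^{-1}$. These operators preserve positivity, contract every $L^p$ and commute with $\Delta$. Moreover $\Delta R_nf=n(R_nf-f)$, and $R_nf\to f$ in $\mathcal D(\mathcal E)$ if $f\in\mathcal D(\mathcal E)$. We set
$$\mathcal X=L^2\cap L^\infty,\qquad\mathcal D_\infty=\{f\in\mathcal D(\Delta):f,\Delta f\in\mathcal X\},$$
with the norms $\|f\|_2+\|f\|_\infty$ and $\|f\|_{\mathcal X}+\|\Delta f\|_{\mathcal X}$. Each $R_n$ is bounded from $\mathcal X$ to $\mathcal D_\infty$.

We say that $f_n\to f$ *boundedly* if $f_n\to f$ in $L^2$ and $\sup\|f_n\|_\infty<+\infty$. In this case $\int|f_n-f|^pg\,dm\to0$ for all $p\ge1$ and $g\in L^1$. We use the same term for functions on $[a,b]\times S$.

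**Entropy and Fisher information.** By (5) there is $V=c\,d^2(\cdot,x_0)+c_0$ such that $\tilde m=e^{-V}m$ is a probability measure. For $\nu\in\mathcal P_2(S)$ we set ${\rm Ent}_m(\nu)=\int\rho\log\rho\,dm$ if $\nu=\rho m$, and $+\infty$ otherwise. We have
$${\rm Ent}_m(\nu)+\int V\,d\nu={\rm Ent}_{\tilde m}(\nu)=\sup_{k\text{ bounded}}\Big\{\int k\,d\nu-\log\int e^kd\tilde m\Big\}\ge0.\tag{1.2}$$
In particular, ${\rm Ent}_m$ is $W_2$-lower semicontinuous and never equals $-\infty$. A sublevel of ${\rm Ent}_{\tilde m}$ is narrowly compact. On such a set, narrow convergence implies weak $L^1$ convergence of the densities, by the Dunford-Pettis theorem.

We set $I(\nu)=4\mathcal E(\sqrt\rho)$ if $\nu=\rho m$ with $\sqrt\rho\in\mathcal D(\mathcal E)$, and $I(\nu)=+\infty$ otherwise. As a function of $\rho\in L^1$, $I$ is convex and lower semicontinuous ([3], lemma 4.10). We also write $\|f\|_\nu^2=\int\Gamma(f)\,d\nu$.

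**Absolutely continuous curves.** We refer to [2] for $AC^2$ curves and metric derivatives. By Lisini's theorem [27], every $\mu\in AC^2([a,b],\mathcal P_2(S))$ admits a probability measure $\pi$ on $AC^2([a,b],S)$ such that
$$(e_s)_\sharp\pi=\mu_s\ \text{ for all }s,\qquad\int|\dot\gamma_s|^2d\pi(\gamma)=|\dot\mu_s|^2\ \text{ for a.e. }s,\tag{1.3}$$
where $e_s(\gamma)=\gamma_s$.

**The Hopf-Lax semigroup.** Let $f\ge0$ be Lipschitz with bounded support, and let $Q_rf(x)=\inf_y\{f(y)+d^2(x,y)/2r\}$, $Q_0f=f$. Then $0\le Q_rf\le f$, and $Q_rf(x)$ is Lipschitz on $[0,1]\times S$. By [3], section 3, and Kantorovich duality,
$$\partial_rQ_rf+\tfrac12|DQ_rf|^2\le0\quad\text{a.e.},\qquad\tfrac12W_2^2(\nu,\nu')=\sup_f\Big\{\int Q_1f\,d\nu'-\int f\,d\nu\Big\}.\tag{1.4}$$

**The $RCD(K,\infty)$ condition.** These spaces, which as usual we take with ${\rm supp}\,m=S$, satisfy our standing hypotheses ([4], [28]). We need only one more fact about them ([5], in particular formula (3.62)). If $f\in\mathcal X$ and $r>0$, then $P_rf$ has a version with Lipschitz constant at most $C_{K,r}\|f\|_\infty$, and $|DP_rf|^2=\Gamma(P_rf)$ $m$-a.e.

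**The Hajłasz property.** We say that $(S,d,m)$ has this property if the following holds for every $\psi\in\mathcal D(\mathcal E)$. Each point has an open neighbourhood $\Omega$, with a null set $Z$ and a nonnegative $g\in L^2(\Omega,m)$, such that
$$|\psi(x)-\psi(y)|\le d(x,y)\,(g(x)+g(y))\qquad\forall x,y\in\Omega\setminus Z.\tag{1.5}$$
A complete doubling space with a weak $(1,2)$-Poincaré inequality has this property. Indeed, by [24] it supports a $(1,q)$-Poincaré inequality for some $q<2$. By [23], theorem 3.2, we can then take for $g$ a multiple of $(M\Gamma(\psi)^{q/2})^{1/q}$, where $M$ is the maximal operator.

## §2. Weak solutions of the continuity and Fokker-Planck equations

Let $\mu$ be admissible. The map $s\mapsto\rho_s\in L^1$ is weakly measurable. Since $L^1$ is separable, it is Bochner integrable.

**The test functions.** We set
$$\mathcal T={\rm Lip}([a,b],\mathcal D_\infty),\qquad\mathcal S_\mu=\{\phi\in{\rm Lip}([a,b],\mathcal X):\ \sup_s\mathcal E(\phi_s)<+\infty,\ \|\phi\|_\mu<+\infty\}.$$
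If $\phi\in{\rm Lip}([a,b],\mathcal X)$, then $\partial_s\phi$ exists a.e. in $L^2$ and is bounded on $[a,b]\times S$. Thus $\ell_\mu(\phi)$ is well defined, and it does not change if we add a constant to $\phi$.

The supremum in (3) is over $\phi\in\mathcal S_\mu$. The supremum in (4) is over the functions $u=\delta+w$ with $\delta>0$, $w\in\mathcal T$ and ${\rm ess\,inf}\,u>0$. Since $J_\beta$ is invariant under multiplication by positive constants, we can take $\delta=1$.

**The drifts.** Let $\mathcal V(\mu)$ be the Hilbert space obtained by completing $\mathcal S_\mu$, modulo the functions with $\|\phi\|_\mu=0$. For every linear functional $L$, the number $\sup\{2L(\phi)-\|\phi\|_\mu^2\}$ is the square of its dual norm. Hence $\mathcal K(\mu)<+\infty$ if and only if $\ell_\mu=\langle Y,\cdot\rangle_\mu$ for some $Y\in\mathcal V(\mu)$. This is the weak continuity equation, and in this case $\mathcal K(\mu)=\|Y\|_\mu^2$.

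The Fokker-Planck equation corresponds in the same way to the functional
$$\mathcal L_\mu(\phi)=\ell_\mu(\phi)-\frac\beta2\int_a^b\!\!\int_S\Delta\phi_s\,d\mu_s\,ds .$$
The left hand side of (2) is its squared dual norm ([8], formulas (2.10) and (2.12)), taken over the class
$$\mathcal T_B=C^1([a,b],V^1_\infty)\cap C([a,b],V^2_\infty).$$
Here $V^1_\infty=\{f\in\mathcal D(\mathcal E):f,\Gamma(f)^{1/2}\in\mathcal X\}$ and $V^2_\infty=V^1_\infty\cap\mathcal D_\infty$, with their natural norms. When $m$ is finite, these are the spaces of [8].

**Lemma 2.1.** *On a $RCD(K,\infty)$ space, every admissible curve satisfies*
$$\mathcal A_\beta(\mu)=\sup_{\phi\in\mathcal T_B}\{2\mathcal L_\mu(\phi)-\|\phi\|_\mu^2\}.$$

**Proof.** By the chain rule, $\phi\mapsto w=e^{\phi/\beta}-1$ is a bijection of $\mathcal T_B$ onto $\{w\in\mathcal T_B:\inf w>-1\}$. With $u=1+w$ we have $\Delta\phi=\beta\frac{\Delta u}u-\frac1\beta\Gamma(\phi)$, and so
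$$2\mathcal L_\mu(\phi)-\|\phi\|_\mu^2=2\beta J_\beta(1+w).$$
It remains to show that the supremum of $J_\beta(1+w)$ is the same over $\mathcal T$ and over $\mathcal T_B$.

Take $w$ in either class, with $\inf w>-1$, and extend it as a constant in time on each side of $[a,b]$. Let $\eta_\epsilon$ be a mollifier in time and set $w^\epsilon=P_\epsilon(\eta_\epsilon*w)$. Since $P_\epsilon$ is bounded from $\mathcal D_\infty$ to $V^2_\infty$, the function $w^\epsilon$ belongs to both classes. Moreover $\inf w^\epsilon\ge\min(0,\inf w)$. The functions $w^\epsilon$, $\partial_sw^\epsilon$, $\Delta w^\epsilon$, $w^\epsilon_a$ and $w^\epsilon_b$ converge boundedly to the corresponding ones for $w$. Hence $J_\beta(1+w^\epsilon)\to J_\beta(1+w)$. ∎

## §3. Approximation and integration by parts

The next lemma replaces the gradient estimates for the heat flow.

**Lemma 3.1.** *Let $\nu=\psi^2m$ be a probability measure, with $\psi\ge0$ and $I(\nu)<+\infty$.*

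*1) If $f\in\mathcal D_\infty$, then*
$$\|f\|_\nu^2\le2\int|f\Delta f|\,d\nu+4\int f^2\Gamma(\psi)\,dm\le(2+I(\nu))\|f\|^2_{\mathcal D_\infty}.\tag{3.1}$$

*2) Let $f\in\mathcal D_\infty$, and let $g$ be the sum of a constant and an element of $\mathcal D(\mathcal E)\cap L^\infty$, with $\|g\|_\nu<+\infty$. Then*
$$-\int g\,\Delta f\,d\nu=\int\Gamma(f,g)\,d\nu+2\int g\,\psi\,\Gamma(f,\psi)\,dm.\tag{3.2}$$

*3) If $f\in\mathcal D(\mathcal E)\cap L^\infty$ and $\|f\|_\nu<+\infty$, then*
$$\|R_nf\|_\nu\le\|f\|_\nu+2\|f\|_\infty\sqrt{I(\nu)}\qquad\text{and}\qquad\|R_nf-f\|_\nu\to0 .$$

**Proof.** Let $\psi_N=\min(\psi,N)$. Since $g\psi_N^2\in\mathcal D(\mathcal E)$, the Leibniz rule gives
$$-\int g\,\psi_N^2\,\Delta f\,dm=\int\psi_N^2\,\Gamma(f,g)\,dm+2\int_{\{\psi<N\}}g\,\psi\,\Gamma(f,\psi)\,dm.\tag{3.3}$$
This does not use the finiteness of $\|g\|_\nu$, so we can take $g=f$. The last term is then at most $\frac12\int\psi_N^2\Gamma(f)\,dm+2\int f^2\Gamma(\psi)\,dm$ in absolute value. Letting $N\to+\infty$, we get (3.1). Now (3.2) follows from (3.3) by dominated convergence.

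For point 3), we set $f_n=R_nf$ and $\epsilon_n^2=\int(f_n-f)^2\Gamma(\psi)\,dm$. Then $\epsilon_n\le\|f\|_\infty\sqrt{I(\nu)}$, and $\epsilon_n\to0$ because $f_n\to f$ boundedly. We apply (3.2) to $f_n$, with $g=f_n-f$. The left hand side is $-n\int(f_n-f)^2d\nu\le0$. Therefore
$$\int\Gamma(f_n,f_n-f)\,d\nu\le2\epsilon_n\|f_n\|_\nu.\tag{3.4}$$
It follows that $\|f_n\|_\nu\le\|f\|_\nu+2\epsilon_n$, which is the first assertion. Next,
$$\Big|\int\Gamma(f,f_n-f)\,d\nu\Big|\le N^2\mathcal E(f)^{1/2}\mathcal E(f_n-f)^{1/2}+\|f_n-f\|_\nu\Big(\int_{\{\psi>N\}}\Gamma(f)\,d\nu\Big)^{1/2}.$$
Letting $n\to+\infty$ and then $N\to+\infty$, we see that the left hand side tends to zero. Together with (3.4), this gives $\|f_n-f\|_\nu\to0$. ∎

**Remark.** Point 3) applies to $2\log\big(N\max(\psi_N,\frac1N)\big)$. On a compact manifold with smooth boundary, $\mathcal D_\infty\subset C^1$ by elliptic regularity. Hence $\nabla\log\psi^2$ lies in the $L^2(\nu)$ closure of the gradients of $C^1$ functions, as conjectured in section 2 of [9].

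If $\mu$ is admissible and $\int_a^bI(\mu_s)\,ds<+\infty$, we define on $\mathcal S_\mu$
$$\Phi_\mu(\phi)=2\int_a^b\!\!\int_S\sqrt{\rho_s}\,\Gamma(\phi_s,\sqrt{\rho_s})\,dm\,ds .$$
By Cauchy-Schwarz, $\Phi_\mu=\langle O,\cdot\rangle_\mu$ for some $O\in\mathcal V(\mu)$ with
$$\|O\|_\mu^2\le\int_a^bI(\mu_s)\,ds.\tag{3.5}$$

**Proposition 3.2.** *Let $\mu$ be admissible, with $\int_a^bI(\mu_s)\,ds<+\infty$. Then $\mathcal T\subset\mathcal S_\mu$. For $\phi\in\mathcal S_\mu$ we have $R_n\phi\in\mathcal T$, $\|R_n\phi-\phi\|_\mu\to0$ and $\ell_\mu(R_n\phi)\to\ell_\mu(\phi)$. Moreover, for all $\beta>0$,*
$$\mathcal A_\beta(\mu)=\sup_{\phi\in\mathcal S_\mu}\{2\ell_\mu(\phi)+\beta\Phi_\mu(\phi)-\|\phi\|_\mu^2\}=\sup_{\phi\in\mathcal T}\{2\mathcal L_\mu(\phi)-\|\phi\|_\mu^2\}.\tag{3.6}$$

**Proof.** The inclusion comes from (3.1). The convergence in norm comes from point 3) of lemma 3.1 and dominated convergence in $s$. The convergence of $\ell_\mu$ holds because $R_n\phi_a$, $R_n\phi_b$ and $R_n\partial_s\phi$ converge boundedly. By (3.2) with $g=1$ we have $\mathcal L_\mu=\ell_\mu+\frac\beta2\Phi_\mu$ on $\mathcal T$, and the second equality of (3.6) follows.

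Let $u=1+w$ be as in (4). Then $\phi=\beta\log u\in\mathcal S_\mu$, and (3.2) with $f=w_s$ and $g=1/u_s$ gives
$$-\int_a^b\!\!\int_S\frac{\Delta u_s}{u_s}\,d\mu_s\,ds=\Phi_\mu(\log u)-\|\log u\|_\mu^2 .$$
Consequently,
$$2\beta J_\beta(u)=2\ell_\mu(\phi)+\beta\Phi_\mu(\phi)-\|\phi\|_\mu^2.\tag{3.7}$$
This proves "$\le$" in the first equality of (3.6).

Conversely, let $\phi\in\mathcal S_\mu$ and $w=e^{\phi/\beta}-1\in\mathcal S_\mu$. The functions $u_n=1+R_nw$ are allowed in (4), since $u_n\ge\min(1,\inf e^{\phi/\beta})$. We know that $\|R_nw-w\|_\mu\to0$, and that $R_nw$, its time derivative and its endpoint values converge boundedly. By the chain rule, $\phi_n=\beta\log u_n$ satisfies $\|\phi_n-\phi\|_\mu\to0$ and $\ell_\mu(\phi_n)\to\ell_\mu(\phi)$. Passing to the limit in (3.7) for $u_n$, we get "$\ge$". ∎

## §4. A Feynman-Kac estimate

**Lemma 4.1.** *Let $\mu$ be admissible, with ${\rm Ent}_m(\mu_a)<+\infty$. Then, for all $\beta>0$,*
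$$\frac{\beta^2}4\int_a^bI(\mu_s)\,ds+\beta\,{\rm Ent}_m(\mu_b)-\beta\,{\rm Ent}_m(\mu_a)\le\mathcal A_\beta(\mu).\tag{4.1}$$

**Proof.** We can assume that $\mathcal A_\beta(\mu)<+\infty$.

**Step 1. The principal eigenvalue.** For $f\in L^\infty$ we set
$$\lambda(f)=\sup_\rho\Big\{\int f\rho\,dm-\frac\beta8I(\rho m)\Big\},$$
the supremum being over probability densities. Since $\mathcal E(|g|)\le\mathcal E(g)$, the self-adjoint operator $H_f=\frac\beta2\Delta+f$ is bounded from above by $\lambda(f)$. Hence $\|e^{rH_f}\|_{L^2\to L^2}\le e^{r\lambda(f)}$. Since $I$ is convex and lower semicontinuous on $L^1$, the Fenchel-Moreau theorem gives the formula of Donsker and Varadhan [12]:
$$\frac\beta8I(\rho m)=\sup_{f\in L^\infty}\Big\{\int f\rho\,dm-\lambda(f)\Big\}.\tag{4.2}$$

By Trotter's formula, for $g\ge0$ we have
$$e^{-r\|f\|_\infty}P_{\beta r/2}\,g\le e^{rH_f}g\le e^{r\|f\|_\infty}P_{\beta r/2}\,g.\tag{4.3}$$
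We also note that $P_rg>0$ a.e. if $g>0$ a.e. Indeed, suppose that $P_rg$ vanishes on a set $B$ of finite positive measure. Then $\int g\,P_r1_B\,dm=0$, so $P_r1_B=0$. This is impossible, because $P_r$ is injective by the spectral theorem.

**Step 2. The test functions.** We divide $[a,b]$ into $N$ intervals $[s_{i-1},s_i]$ of length $h$. We choose $f_1,\dots,f_N,k\in L^\infty$ and let $f(s,\cdot)=f_i$ on the $i$-th interval. We define
$$v_b=e^{(k-V)/2}\in\mathcal X,\qquad v_s=e^{(s_i-s)H_{f_i}}v_{s_i}\quad\text{for }s\in[s_{i-1},s_i].$$
The curve $v$ is continuous in $L^2$. By step 1 it is bounded in $\mathcal X$, each $v_s$ is positive a.e., and
$$\log\|v_a\|_2\le\log\|v_b\|_2+h\sum_i\lambda(f_i).\tag{4.4}$$
Inside each interval, $\partial_sv+\frac\beta2\Delta v=-fv$ in $L^2$. Hence
$$\partial_sR_nv=-\tfrac\beta2n(R_nv-v)-R_n(fv)$$
is bounded in $\mathcal X$. Thus $R_nv\in{\rm Lip}([a,b],\mathcal X)$ and $R_n^2v\in\mathcal T$.

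We insert $u=\delta+R_n^2v$ in (4). Since $\partial_su+\frac\beta2\Delta u=-R_n^2(fv)$, letting $n\to+\infty$ gives
$$\int\log(\delta+v_b)\,d\mu_b-\int\log(\delta+v_a)\,d\mu_a+\int_a^b\!\!\int\frac{fv}{\delta+v}\,d\mu_s\,ds\le\frac{\mathcal A_\beta(\mu)}{2\beta}.$$
Now let $\delta\downarrow0$. We use monotone convergence in the first two terms, and dominated convergence and $v>0$ in the third. Note that $\log v_b\in L^1(\mu_b)$, because $\mu_b\in\mathcal P_2(S)$. We obtain
$$\int\log v_b\,d\mu_b-\int\log v_a\,d\mu_a+h\sum_i\int f_i\bar\rho_i\,dm\le\frac{\mathcal A_\beta(\mu)}{2\beta},\tag{4.5}$$
where $\bar\rho_i$ is the average of $\rho_s$ on the $i$-th interval.

**Step 3. Optimisation.** Jensen's inequality, applied to $\int\log(v_a^2/\rho_a)\,d\mu_a$, gives
$$\int\log v_a\,d\mu_a\le\tfrac12{\rm Ent}_m(\mu_a)+\log\|v_a\|_2 .$$
Combining this with (4.4) and (4.5), we get
$$\frac12\Big[\int(k-V)\,d\mu_b-\log\int e^kd\tilde m\Big]+h\sum_i\Big[\int f_i\bar\rho_i\,dm-\lambda(f_i)\Big]\le\frac{\mathcal A_\beta(\mu)}{2\beta}+\frac12{\rm Ent}_m(\mu_a).$$
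We take the supremum over $k$ and over each $f_i$. By (1.2) and (4.2),
$$\frac12{\rm Ent}_m(\mu_b)+\frac\beta8\,h\sum_iI(\bar\rho_im)\le\frac{\mathcal A_\beta(\mu)}{2\beta}+\frac12{\rm Ent}_m(\mu_a).$$
As $N\to+\infty$, the average over the interval containing $s$ converges to $\rho_s$ in $L^1$ at every Lebesgue point $s$. Lower semicontinuity of $I$ and Fatou's lemma give (4.1). ∎

## §5. Proof of theorem 1

If $\int I(\mu_s)\,ds=+\infty$, both sides of (6) are infinite by lemma 4.1. If this integral is finite and $\mathcal K(\mu)=+\infty$, both sides are infinite by (3.5) and (3.6). So we assume from now on that
$${\rm Ent}_m(\mu_a)<+\infty,\qquad\int_a^bI(\mu_s)\,ds<+\infty,\qquad\mathcal K(\mu)<+\infty.\tag{5.1}$$
Let $Y,O\in\mathcal V(\mu)$ represent $\ell_\mu$ and $\Phi_\mu$. Neither of them depends on $\beta$.

**Step 1. The identity.** By (3.6), for every $\alpha>0$,
$$\mathcal A_\alpha(\mu)=\Big\|Y+\frac\alpha2O\Big\|_\mu^2=\mathcal K(\mu)+\alpha\langle Y,O\rangle_\mu+\frac{\alpha^2}4\|O\|_\mu^2.\tag{5.2}$$
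Lemma 4.1, with $\alpha$ in place of $\beta$, shows that ${\rm Ent}_m(\mu_b)<+\infty$ and that
$$\frac{\alpha^2}4\Big[\int_a^bI(\mu_s)\,ds-\|O\|_\mu^2\Big]+\alpha\Big[{\rm Ent}_m(\mu_b)-{\rm Ent}_m(\mu_a)-\langle Y,O\rangle_\mu\Big]\le\mathcal K(\mu).$$
The first bracket is nonnegative by (3.5). Letting $\alpha\to+\infty$, we see that it vanishes and that the second bracket is nonpositive.

The reversed curve $s\mapsto\mu_{a+b-s}$ also satisfies (5.1). Time reversal is an isometry between the two spaces of test functions; it changes the sign of $\ell$ and preserves $\Phi$. Thus the second bracket changes sign under reversal, and it too must vanish. We have proved that
$$\|O\|_\mu^2=\int_a^bI(\mu_s)\,ds,\qquad{\rm Ent}_m(\mu_b)-{\rm Ent}_m(\mu_a)=\langle Y,O\rangle_\mu.\tag{5.3}$$
Inserting this in (5.2), we get (6). We also record that, under (5.1),
$$|{\rm Ent}_m(\mu_b)-{\rm Ent}_m(\mu_a)|^2\le\mathcal K(\mu)\int_a^bI(\mu_s)\,ds.\tag{5.4}$$

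**Step 2. Subintervals.** Let $\phi^n\in\mathcal S_\mu$ converge to $Y$. The functions $s\mapsto\|\phi^n_s\|_{\mu_s}$ form a Cauchy sequence in $L^2(a,b)$. Their limit $y$ satisfies
$$\int_a^by^2ds=\mathcal K(\mu),\qquad|\ell_\mu(\phi)|\le\int_a^by(s)\|\phi_s\|_{\mu_s}ds\quad\forall\phi\in\mathcal S_\mu.\tag{5.5}$$

We call $s\in(a,b)$ *good* if $\mu_s\ll m$ and the averages of $\rho$ over $[s-\epsilon,s]$ and $[s,s+\epsilon]$ converge weakly in $L^1$ to $\rho_s$. We also call $a$ and $b$ good. Almost every time is good.

Let $s<s'$ be good, let $\mu'$ be the restriction of $\mu$ to $[s,s']$, and let $\phi\in\mathcal S_{\mu'}$. Let $\eta_\epsilon$ be the piecewise affine function which equals $1$ on $[s+\epsilon,s'-\epsilon]$ and vanishes outside $(s,s')$; we omit the cut-off at $s$ if $s=a$, and at $s'$ if $s'=b$. Then $\eta_\epsilon\phi\in\mathcal S_\mu$, and goodness gives $\ell_\mu(\eta_\epsilon\phi)\to\ell_{\mu'}(\phi)$. The norms and the values of $\Phi$ converge by dominated convergence. By (5.5) and (3.6),
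$$\mathcal K(\mu')\le\int_s^{s'}y^2dr,\qquad\mathcal A_\beta(\mu')\le\mathcal A_\beta(\mu).\tag{5.6}$$

Applying (5.4) on $[a,s]$, we see that ${\rm Ent}_m(\mu_s)$ is bounded from above on the good times. By lower semicontinuity, it is bounded from above on all of $[a,b]$. Since the second moments are bounded, ${\rm Ent}_{\tilde m}(\mu_s)$ is bounded too. Hence $s\mapsto\rho_s$ is weakly continuous in $L^1$, and every time is good.

We can now apply (5.4) and (5.6) on every subinterval. This shows that the entropy is absolutely continuous along $\mu$ and that
$$\Big|\frac d{ds}{\rm Ent}_m(\mu_s)\Big|\le y(s)\sqrt{I(\mu_s)}\qquad\text{for a.e. }s.\tag{5.7}$$

**Step 3. The Wasserstein speed.** We use Kuwada's argument ([3], lemma 6.1; see also [20]). Let $\mu'$ be the restriction of $\mu$ to $[s,s+h]$, let $f$ be as in (1.4), and set $\phi_r=Q_{(r-s)/h}f$. Then $\phi\in\mathcal S_{\mu'}$ and $\partial_r\phi\le-\frac1{2h}\Gamma(\phi)$. Therefore
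$$\int Q_1f\,d\mu_{s+h}-\int f\,d\mu_s\le\ell_{\mu'}(\phi)-\frac1{2h}\|\phi\|_{\mu'}^2\le\frac h2\mathcal K(\mu').$$
By (1.4) and (5.6), $W_2^2(\mu_s,\mu_{s+h})\le h\int_s^{s+h}y^2dr$. Thus $\mu\in AC^2$ and
$$|\dot\mu_s|\le y(s)\qquad\text{for a.e. }s.\tag{5.8}$$
Together with (5.5), this gives (7). ∎

## §6. Proof of theorem 2

By theorem 1, it suffices to prove the following proposition.

**Proposition 6.1.** *Assume a), b) or c). If $\mu\in AC^2([a,b],\mathcal P_2(S))$ is admissible and $\int_a^bI(\mu_s)\,ds<+\infty$, then $\mathcal K(\mu)\le\int_a^b|\dot\mu_s|^2ds$.*

We fix such a curve and a measure $\pi$ as in (1.3). Let $\psi$ be a finite Borel version of $(\int_a^b\rho_s\,ds)^{1/2}$. Since $I$ is convex and lower semicontinuous, $\psi\in\mathcal D(\mathcal E)$. For every Borel function $k\ge0$,
$$\int d\pi(\gamma)\int_a^bk(\gamma_r)\,dr=\int_Sk\,\psi^2dm.\tag{6.1}$$
Sobolev functions can be differentiated along plans with bounded density, as in [20], but $\psi$ may be unbounded. The next lemma removes this obstacle.

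**Lemma 6.2.** *Under b) or c), $\psi\circ\gamma\in L^\infty(a,b)$ for $\pi$-a.e. $\gamma$.*

**Proof.** In case c) this follows from (6.1). In case b), we cover $S$ with countably many sets $\Omega_j$ on which (1.5) holds for $\psi$, with functions $g_j$ and null sets $Z_j$. We set $G_j=1_{\Omega_j}g_j/(1+\psi)$. Since $\int G_j^2\psi^2dm<+\infty$, formula (6.1) shows that $\pi$-a.e. $\gamma$ has the following two properties: $G_j\circ\gamma\in L^2(a,b)$ for all $j$, and $\gamma_r\notin\bigcup_jZ_j$ for a.e. $r$.

We fix such a $\gamma$. The interval $[a,b]$ is a finite union of closed intervals, each of which is mapped into some $\Omega_j$. Let $T$ be one of them and set $z(r)=\log(1+\psi(\gamma_r))$. Since $\min(1,t)\le2(1-e^{-t})$ for $t\ge0$, for $r,r'\in T$ outside a null set we have
$$\min(1,|z(r)-z(r')|)\le\frac{2|\psi(\gamma_r)-\psi(\gamma_{r'})|}{1+\max(\psi(\gamma_r),\psi(\gamma_{r'}))}\le2d(\gamma_r,\gamma_{r'})\big(G_j(\gamma_r)+G_j(\gamma_{r'})\big).$$
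Let $M\in L^2(a,b)$ be the uncentred maximal function of $|\dot\gamma|$. Then $d(\gamma_r,\gamma_{r'})\le|r-r'|\min(M(r),M(r'))$. Setting $k=2M\cdot G_j\circ\gamma\in L^1(T)$, we get
$$\min(1,|z(r)-z(r')|)\le|r-r'|\,(k(r)+k(r')).$$

For integers $i\ge0$, let $z_i=\min(1,(z-i)^+)$. The difference quotients of $z_i$ are dominated by the uniformly integrable family $k+k(\cdot+h)$. Hence $z_i\in W^{1,1}(T)$ and $|z_i'|\le2k$. Moreover, $z_i'=0$ a.e. outside $\{i<z<i+1\}$, and these sets are disjoint. Thus $\sum_i\int_T|z_i'|\le2\int_Tk$. Since $z=\sum_iz_i$ is finite a.e., it is essentially bounded on $T$. ∎

**Lemma 6.3.** *Assume a), b) or c). If $f\in\mathcal D_\infty$, $s<s'$ and $\mu_s,\mu_{s'}\ll m$, then*
$$\Big|\int f\,d\mu_{s'}-\int f\,d\mu_s\Big|\le\int_s^{s'}|\dot\mu_r|\,\|f\|_{\mu_r}dr.\tag{6.2}$$

**Proof.** If $g$ is Lipschitz, then along every absolutely continuous curve
$$|g(\gamma_{s'})-g(\gamma_s)|\le\int_s^{s'}|Dg|(\gamma_r)|\dot\gamma_r|\,dr.\tag{6.3}$$

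In case a), we take $g=P_\epsilon f$, for which $|Dg|^2=\Gamma(g)$ a.e. Integrating (6.3) against $\pi$ and using (1.3), we get (6.2) for $P_\epsilon f$. Now $P_\epsilon f\to f$ boundedly, and $\Delta P_\epsilon f$ is bounded uniformly in $\epsilon$. By (3.1), $\|P_\epsilon f-f\|_{\mu_r}$ tends to zero for a.e. $r$ and is dominated by $C(2+I(\mu_r))^{1/2}$. Thus we can let $\epsilon\to0$.

In cases b) and c), we take $f_n$ as in (1.1). Passing to a subsequence, we can assume that $f_n\to f$ $m$-a.e. and that $k=\sum_n(|Df_n|-\Gamma(f)^{1/2})^2\in L^1$. Let $C_N$ be the set of the curves with $\psi\circ\gamma\le N$ a.e. By (6.1),
$$\int_{C_N}d\pi(\gamma)\int_a^bk(\gamma_r)\,dr\le N^2\int_Sk\,dm<+\infty .$$
By lemma 6.2, the sets $C_N$ exhaust $\pi$. Hence, for $\pi$-a.e. $\gamma$, we have $|Df_n|\circ\gamma\to\Gamma(f)^{1/2}\circ\gamma$ in $L^2(a,b)$. Also, $f_n\to f$ at $\gamma_s$ and $\gamma_{s'}$ for $\pi$-a.e. $\gamma$, because $\mu_s,\mu_{s'}\ll m$. Passing to the limit in (6.3), we obtain
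$$|f(\gamma_{s'})-f(\gamma_s)|\le\int_s^{s'}\Gamma(f)^{1/2}(\gamma_r)|\dot\gamma_r|\,dr\qquad\text{for }\pi\text{-a.e. }\gamma .$$
Integration against $\pi$ gives (6.2). ∎

**Proof of proposition 6.1.** Let $f\in\mathcal D_\infty$. By (3.1), the integrand in (6.2) belongs to $L^1(a,b)$. Thus $r\mapsto\int f\,d\mu_r$ agrees with an absolutely continuous function at $a$, at $b$ and almost everywhere. Integrating by parts, for Lipschitz $\eta:[a,b]\to[0,+\infty)$ we get
$$|\ell_\mu(\eta f)|\le\int_a^b\eta(r)|\dot\mu_r|\,\|f\|_{\mu_r}dr .$$

Let $\phi\in\mathcal T$. Let $\phi^N=\sum_i\eta_i\phi_{s_i}$ be its piecewise affine interpolation on $N$ equal intervals, the $\eta_i$ being the hat functions. By the last formula and (3.1),
$$|\ell_\mu(\phi^N)|\le\int_a^b|\dot\mu_r|\Big(\|\phi_r\|_{\mu_r}+\frac CN(2+I(\mu_r))^{1/2}\Big)dr .$$
The functions $\phi^N$ and $\phi$ agree at the endpoints, and $\partial_r\phi^N\to\partial_r\phi$ boundedly. Hence $\ell_\mu(\phi^N)\to\ell_\mu(\phi)$, and
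$$|\ell_\mu(\phi)|\le\Big(\int_a^b|\dot\mu_r|^2dr\Big)^{1/2}\|\phi\|_\mu .$$
By proposition 3.2, this inequality extends to $\mathcal S_\mu$. This proves proposition 6.1 and theorem 2. ∎

**Proof of corollary 1.** We can assume that the right hand side is finite and that $\mu$ is not constant. Both sides are invariant under reparametrisation. We first parametrise by arc length, so that $\sqrt{I(\mu_s)}$ is integrable. We then pass to the time $\tau$ given by $d\tau=ds/(1+\sqrt{I(\mu_s)})$. The new curve, which we still call $\mu$ and define on $[a,b]$, belongs to $AC^2$ and has integrable Fisher information.

For a.e. $s$ its restriction to $[a,s]$ is admissible, and it satisfies (5.1) by proposition 6.1. By (5.4), ${\rm Ent}_m(\mu_s)$ is bounded from above, uniformly in these $s$. By lower semicontinuity, ${\rm Ent}_m(\mu_b)<+\infty$, and so $\mu$ is admissible on $[a,b]$. Now (5.5), (5.8) and proposition 6.1 give $y=|\dot\mu|$ a.e. The corollary follows from (5.7). ∎

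**An example.** We use a weight of the kind that violates Hamza's closability condition ([19], section 3.1). Let $S=[0,1]$ with the Euclidean distance, let $\{q_j\}$ enumerate the rationals of $S$, and set
$$m=w\,dx,\qquad\frac1w=1+\sum_{j\ge1}\frac{2^{-j}}{|x-q_j|}.$$
Since $w^{-1/2}\in L^1(dx)$, we have $w>0$ a.e. and $\log w\in L^1(dx)$. On the other hand, $1/w$ is integrable on no interval.

Given an interval $T$, let $g$ be the multiple of $\min(1/w,N)$ with $\int_Tg\,dx=1$. Then
$$\int_Tg^2w\,dx\le\Big(\int_T\min(1/w,N)\,dx\Big)^{-1}\to0\qquad\text{as }N\to+\infty .$$
We interpolate a Lipschitz function on a fine partition, using multiples of these functions $g$ as derivatives. This approximates it uniformly with arbitrarily small energy. Hence $\mathcal E\equiv0$; in particular, $\mathcal E$ is quadratic and our standing hypotheses hold.

For $s\in[0,\frac12]$, let $\mu_s$ be the uniform probability measure on $[s,s+\frac12]$. Its entropy is finite, $I(\mu_s)=0$ and $|\dot\mu_s|=1$. Thus the right hand side of (8) is finite. Testing (3) with multiples of $\phi(x)=x$, we find $\mathcal K(\mu)=+\infty$, and so $\mathcal A_\beta(\mu)=+\infty$ by (6). Therefore (8) fails. Doubling $w$ on $[0,\frac12]$ if necessary, we can arrange that ${\rm Ent}_m(\mu_0)\ne{\rm Ent}_m(\mu_{1/2})$, and then the conclusion of corollary 1 fails as well.

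## §7. Minimal characteristics

**Proof of corollary 2.** We prove point 1). We set
$$\sigma_n(s)=W_2^2(\mu^n_s,\delta_{x_0}),\qquad\kappa_n(s)=\int_a^s|\dot\mu^n_r|^2dr .$$
We apply theorem 1 on $[a,s]$ and use (5.6) and (1.2). This gives a constant $C\ge1$, independent of $n$ and $s$, such that
$$\kappa_n(s)+\beta\,{\rm Ent}_{\tilde m}(\mu^n_s)\le C(1+\sigma_n(s)).\tag{7.1}$$
Since $|\sigma_n'|\le2\sqrt{\sigma_n}\,|\dot\mu^n|$, we also have
$$\sigma_n(s)\le\sigma_n(a)+\frac{\kappa_n(s)}{2C}+2C\int_a^s\sigma_n\,dr\le\sigma_n(a)+\frac{1+\sigma_n(s)}2+2C\int_a^s\sigma_n\,dr .$$
By Gronwall's lemma, $\sigma_n$ is uniformly bounded. By (7.1), all the measures $\mu^n_s$ lie in one sublevel of ${\rm Ent}_{\tilde m}$, and $W_2(\mu^n_s,\mu^n_{s'})\le C'|s-s'|^{1/2}$.

Ascoli's theorem gives a subsequence converging uniformly, for the bounded Lipschitz metric, to a curve $\mu$. The bounds on the moments, on ${\rm Ent}_{\tilde m}$ and on $W_2$ pass to the limit by narrow lower semicontinuity. Thus $\mu$ is admissible, and $\rho^n_s\to\rho_s$ weakly in $L^1$ for all $s$. All the integrands in (4) are bounded, so $J_\beta(u)$ converges along the subsequence for each fixed $u$. Taking the supremum over $u$, we get $\mathcal A_\beta(\mu)\le\liminf\mathcal A_\beta(\mu^n)$.

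We prove point 2). Let $\nu=\rho m$, and let $\rho^n$ be $\min(\rho,n)$, normalised to have mass one. We set $\mu^n_s=(P_{\beta(s-a)/2}\rho^n)m$. Under (5), the heat flow of a bounded probability density with finite second moment preserves mass, is continuous in $\mathcal P_2(S)$ and has integrable Fisher information ([3], theorem 4.20 and lemma 6.1). By the heat equation, $\mathcal L_{\mu^n}=0$ on $\mathcal T$. Hence $\mathcal A_\beta(\mu^n)=0$ by (3.6).

The entropies and second moments of $\rho^nm$ are bounded, so point 1) yields a curve of zero action starting at $\nu$. Thus the infimum is finite. Since $F$ and $U$ are bounded from below, the action is bounded along a minimising sequence, and point 1) applies to it. The term containing $F$ converges, by the weak $L^1$ convergence of the densities, and the other two terms are lower semicontinuous. Hence the limit curve is a minimiser. ∎
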